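\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\tens}{\otimes}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\ol}{\overline}
\allowdisplaybreaks[1]

\begin{document}

\title[Quantum geometry of lattices and warped products]{Quantum Riemannian geometry of $d$-dimensional lattices and warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small {\rm ABSTRACT} We classify the principal quantum Riemannian geometries on the lattice $\Z^d$, and on any product of lines, half-lines, intervals and polygons, in every dimension and signature. `Principal' means that the connection is real and its braiding has positive eigenvalues on symmetric tensors, as is true for every real deformation of the flat lattice. The metric is arbitrary and may differ in the two directions of an edge. We find that the ratio of these two values is constant along an axis without endpoints, and a ratio of $q$-integers along the others. Each coordinate plane is then a product, a warped product with a linear or quadratic warp factor, or a member of one doubly warped family that contains no edge-symmetric metric. All the connections are given explicitly. On a finite lattice only products survive. For edge-symmetric metrics on a 2-torus with odd sides we prove this rigidity for all $*$-preserving quantum Levi-Civita connections, principal or not, and we show by example that this stronger statement fails for even sides. \end{quote}

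\section{Introduction}

A lattice is the most familiar way to remove the short distance infinities of a field theory, but it is usually seen only as an approximation to a geometry. In quantum Riemannian geometry (QRG)\cite{BegMa}, it is a geometry in its own right. The arrows of a graph span a bimodule of 1-forms, a metric assigns a square-length to each arrow, and one can ask for a quantum Levi-Civita connection (QLC)\cite{Ma:gra}. Quantum gravity is then an integral over the metrics that admit such a connection. The equations for a QLC are quadratic, however, and there is no general existence or uniqueness theorem, so the first task in any model is to find out what these metrics are.

This has been done for the integer line\cite{Ma:haw}, polygons\cite{ArgMa1,BSZ}, a single square\cite{Ma:sq}, intervals and the half-line\cite{ArgMa}, stars\cite{BegMa:gra} and recently finite trees\cite{Ma:tree}. The case that physics most needs, a lattice of dimension $d\ge2$ with a general metric, has remained open. Scalar fields on such a background were treated in \cite{MaSim}, but for gravity a single plaquette has so far stood in for spacetime, see \cite{BliMa} and the review \cite{Ma:alg}. The closest work that we know is by Bochniak, Sitarz and Zalecki\cite{BSZ}, who solved the polygon completely and observed that a product of two polygons has further connections even for a constant metric. Existence on lattices was also studied in \cite{DMH} for a different notion of metric compatibility.

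In this paper, we solve the lattice problem in all dimensions on what we call the principal branch. Our starting point is the idea of Argota-Quiroz and Majid\cite{ArgMa} that one should let an edge have different square-lengths in its two directions, and read the QLC equations as a recursion for their ratio $\phi$. On an interval with $n$ nodes, they found
\[ \phi_{i+1}=\phi_1-{1\over\phi_i},\quad \phi_i={(i+1)_q\over (i)_q},\quad (i)_q={q^i-q^{-i}\over q-q^{-1}},\quad q=e^{\imath\pi\over n+1}.\]
The recursion says that the sum of the ratios pointing out of a node is conserved along the interval. We show that on a lattice there is such a sum for each axis, and that it is conserved across the plaquettes as well as along the lines. This fixes all the ratios. What is left is an independent problem on each coordinate plane, which we solve exactly. The answer, Theorem~\ref{main}, is that a plane is a product or belongs to one of three warped families. One of these exists only because edge symmetry was dropped. If the metric is bounded above and away from zero, as on any finite lattice, then it must be a product of 1-dimensional geometries.

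An outline is as follows. Section~\ref{secpre} recalls the formalism. Section~\ref{secloc} reduces the equations to an explicit local system and defines the principal branch. This branch is open and closed among real QRGs and contains the flat lattice. Section~\ref{secphi} finds the ratios $\phi$, and Section~\ref{secgen} gives the general solution. In Section~\ref{sector}, we remove the principal assumption for edge-symmetric metrics on a 2-torus with odd sides, and we give examples to show that non-principal QRGs do occur elsewhere. We do not classify the latter in general. We end with some remarks on quantum gravity.

\section{Recap of quantum Riemannian geometry on a lattice}\label{secpre}

\subsection{Differential forms} Let $L=L_1\times\cdots\times L_d$, where each $L_k$ is the line $\Z$, the half-line $\N=\{1,2,\cdots\}$, an interval $A_n=\{1,\cdots,n\}$ with $n\ge2$, or a polygon $\Z_n$ with $n\ge5$. A {\em step} is $a=\pm\eps_k$, where $\eps_k$ is the $k$-th unit vector. We write $|a|=k$ for its axis and $a\perp b$ if $|a|\ne|b|$. At a vertex $x$, we only ever consider, or sum over, steps with $x+a\in L$.

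We work over the algebra $\C(L)$ of all functions on $L$, and tensor products are over this. The 1-forms are formal sums of arrows $\omega_{xy}$ between neighbours, with
\[ f\omega_{xy}=f(x)\omega_{xy},\quad \omega_{xy}f=f(y)\omega_{xy},\quad \omega_{xy}^*=-\omega_{yx},\quad \extd=[\theta,\ \},\quad\theta=\sum\omega_{xy}.\]
The exterior algebra is the standard one in which the $e^a=\sum_x\omega_{x,x+a}$ anticommute and have square zero. On an interval or half-line, it is the calculus used in \cite{ArgMa}. We write $\omega_{xyz}=\omega_{xy}\tens\omega_{yz}$ for a 2-step path and $\ell_a(x)=\omega_{x,x+a,x}$ for a loop. The kernel of $\wedge$ on $\Omega^1\tens\Omega^1$, i.e. the space of symmetric tensors, is then spanned by
\begin{equation}\label{ker} \theta_k(x)=\sum_{|a|=k}\ell_a(x),\quad \omega_{x-a,x,x+a},\quad \omega_{x+b,x,x+a}+\omega_{x+b,x+a+b,x+a}\quad(a\perp b).\end{equation}

\subsection{Metrics and connections} A metric is $g=\sum g_{xy}\omega_{xyx}$ with $g_{xy}$ real and nonzero. We put
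\[ g_a(x)=g_{x,x+a},\quad \phi_a(x)={g_{x,x+a}\over g_{x+a,x}}\]
and call $\phi_a$ the {\em direction coefficients}, following \cite{ArgMa}. Throughout, the metric has a fixed signature, meaning that the sign of $g_a(x)$ depends only on the axis $|a|$. In particular, $\phi_a>0$. The metric is {\em edge-symmetric} if all $\phi_a=1$, and a {\em product} if each $g_a(x)$ depends only on the coordinate $x_{|a|}$.

We use the following from \cite{Ma:gra} and \cite[Prop.~8.11]{BegMa}. As $L$ has no triangles, every bimodule connection has the form
\[ \nabla\omega=\theta\tens\omega-\sigma(\omega\tens\theta)\]
for a freely chosen bimodule map $\sigma$ on $\Omega^1\tens\Omega^1$, called the braiding. It is respectively torsion free, metric compatible and $*$-preserving if and only if
\begin{equation}\label{qlc} \wedge(\id+\sigma)=0,\quad (\sigma\tens\id)(\id\tens\sigma)(g\tens\theta)=\theta\tens g,\quad (\dagger\circ\sigma)^2=\id,\end{equation}
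where $\dagger$ is antilinear with $\omega_{xyz}^\dagger=\omega_{zyx}$. A QLC is a connection with the first two properties. By a QRG, we mean a metric together with a $*$-preserving QLC.

\section{Explicit equations on a lattice}\label{secloc}

\subsection{Reduction to local equations} We follow the hermitian approach of Beggs and Majid\cite[Sec.~3]{BegMa:gra}, which they carried out for a larger exterior algebra. The unknowns are complex numbers $m_{a,k}(x)$, one for each arrow $x\to x+a$ and axis $k$. In terms of these, we define
\[ m_a=m_{a,|a|},\quad X_{ab}={g_a\over g_b}m_{a,|b|},\quad M_{lk}=\sum_{|b|=l}\phi_bm_{b,k}-\delta_{lk}\]
and, for $a\perp b$,
\[ \kappa_{ab}=1-\ol{X_{ab}}X_{ba}=1-\ol{m_{a,|b|}}\,m_{b,|a|}.\]
Functions are evaluated at $x$ unless another argument is shown.

\begin{proposition}\label{local} The $*$-preserving QLCs for a metric on $L$ are given by
\begin{align*}
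\sigma(\ell_a)&=-\ell_a+\phi_a\sum_km_{a,k}\theta_k,\quad\quad \sigma(\omega_{x-a,x,x+a})=\ol{X_{a,-a}}\,\omega_{x-a,x,x+a},\\
\sigma(\omega_{x+b,x,x+a})&=\ol{X_{ab}}\,\omega_{x+b,x,x+a}+(1+\ol{X_{ab}})\,\omega_{x+b,x+a+b,x+a}\quad(a\perp b),
\end{align*}
where the $m_{a,k}$ are any solution, for all $x,k$ and $a\perp b$, of
\begin{align}
\ol{m_a}\,m_{-a}&=1,\label{E1}\\
1+m_{-a}(x+a)&=\phi_a(1+\ol{m_a}),\label{E2}\\
g_b(x+a)\big(1+X_{-a,b}(x+a)\big)&=g_b(1+\ol{X_{ab}}),\label{E3}\\
\sum_l\ol{m_{a,l}}\,M_{lk}&=m_{a,k},\label{E4}\\
(1+\ol{X_{ab}})\big(1+X_{-a,-b}(x+a+b)\big)&=\kappa_{ab}.\label{E5}
\end{align}
\end{proposition}
\begin{proof} A bimodule map preserves the ends of a path, so $\sigma(\omega_{xyz})=\sum_u\sigma^{xyz}_u\omega_{xuz}$, with one finite block for each pair $x,z$. By (\ref{ker}), zero torsion says that $\sigma$ has the stated form for some $m_{a,k}$, with the coefficients $\ol{X_{ab}}$ as yet unrelated to them. Metric compatibility reads
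\[ \sum_yg_{xy}\sigma^{yxw}_z\sigma^{xyz}_u=\delta_{uw}g_{wz},\]
so it says that the inverse of the $x,z$ block has $w,y$ entry $g_{xy}\sigma^{yxw}_z/g_{wz}$. The $*$-preserving condition says that this entry of the inverse is $\ol{\sigma^{zwx}_y}$. Hence both hold if and only if $(\dagger\circ\sigma)^2=\id$ and
\begin{equation}\label{herm} g_{xy}\sigma^{yxw}_z=g_{wz}\ol{\sigma^{zwx}_y}\end{equation}
for every closed walk $x,w,z,y$.

Exchanging $x\leftrightarrow w$ and $y\leftrightarrow z$ conjugates (\ref{herm}), so there are three cases. Put $w=x+a$ and $y=x+b$. The case $z=x$, $y\ne w$ gives $X_{ab}=g_am_{a,|b|}/g_b$. The case $z=x$, $y=w$ gives (\ref{E2}). If the four vertices are distinct then they form a plaquette and we get (\ref{E3}).

It remains to impose $(\dagger\circ\sigma)^2=\id$ on each block. On straight paths it is (\ref{E1}). On loops, we have $\sigma(\theta_l)=\sum_kM_{lk}\theta_k$ and it is (\ref{E4}). On the two paths from $x+b$ to $x+a$, it is
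\begin{equation}\label{block}\begin{pmatrix}X&1+X\\ 1+Y'&Y'\end{pmatrix}\begin{pmatrix}Y&1+Y\\ 1+X'&X'\end{pmatrix}=I,\end{equation}
where $X=\ol{X_{ab}}$, $Y=X_{ba}$, $X'=X_{-a,-b}(z)$, $Y'=\ol{X_{-b,-a}(z)}$ and $z=x+a+b$. Both matrices send the column $(1,-1)^T$ to its negative, so it is enough to impose the diagonal entries. These are (\ref{E5}) for $(x,a,b)$ and for $(z,-b,-a)$. \end{proof}

Subtracting (\ref{E3}) for $b$ and $-b$ shows that $g_b-g_{-b}$ is unchanged by steps $a\perp b$. This is the analogue of the condition on squares in \cite{BegMa:gra}, and it already rules out a generic metric on $\Z^d$ for $d\ge2$. The next lemma is what will carry information from one line of the lattice to a parallel one.

\begin{lemma}\label{kappa} For any QRG on $L$, the $\kappa_{ab}$ are real, $\kappa_{ab}=\kappa_{ba}=\kappa_{-a,-b}(x+a+b)$ and
\begin{equation}\label{cross}\phi_b(x)\kappa_{ab}(x)=\phi_b(x+a)\kappa_{-a,b}(x+a).\end{equation}
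\end{lemma}
\begin{proof} By definition $\kappa_{ba}=\ol{\kappa_{ab}}$, and by (\ref{E5}) also $\kappa_{-a,-b}(x+a+b)=\ol{\kappa_{ab}}$. We multiply (\ref{E3}) for $(x,a,b)$ by (\ref{E3}) for $(x+b,a,-b)$, with the sides of one of them exchanged, and use (\ref{E5}). This gives
\[ \phi_b(x)\kappa_{ab}(x)=\phi_b(x+a)\kappa_{a,-b}(x+b)=\phi_b(x+a)\ol{\kappa_{-a,b}(x+a)}.\]
The same with $a,b$ exchanged gives $\phi_a(x)\ol{\kappa_{ab}(x)}=\phi_a(x+b)\ol{\kappa_{-a,b}(x+a)}$. So $\kappa_{ab}$ and its conjugate are positive multiples of the same number. Hence it is real, and the rest follows. \end{proof}

\subsection{The principal branch} Classically, $\sigma$ is the flip map, which is the identity on symmetric tensors. The same is true for the flat lattice, where the metric is constant, $\nabla e^a=0$, $m_a=1$ and the other $m_{a,k}$ vanish. We keep only the signs of these eigenvalues.

\begin{definition} A QRG, or its QLC, is {\em principal} if the $\sigma^{xyz}_u$ are real and all eigenvalues of $\sigma$ on $\ker\wedge$ are positive. \end{definition}

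For a real QRG, these eigenvalues are nonzero real numbers on the straight paths and plaquettes, and they are $\pm1$ on the $\theta_k$ because $M^2=I$. Hence a continuous deformation through real QRGs can neither leave nor enter the principal branch. In particular, the branch contains all real deformations of the flat lattice, and all real QRGs with $\sigma$ close enough to the flip.

\begin{lemma}\label{princ} A QRG is principal if and only if the $m_{a,k}$ are real, $M=I$ at every vertex and $1+X_{ab}>0$ for all $a\perp b$. In this case $m_a>0$ and $\kappa_{ab}>0$. \end{lemma}
\begin{proof} The braiding is real exactly when the $m_{a,k}$ are. Then $M^2=I$, so $M$ has positive eigenvalues exactly when $M=I$. In this case $\sum_{|a|=k}\phi_am_a=2$, and with (\ref{E1}) this gives $m_a>0$. So the eigenvalues $X_{a,-a}$ on straight paths are positive.

In the notation of (\ref{block}), the eigenvalue on the sum of the two paths is $D=1+X+Y'$. By (\ref{E5}), we have $(1+Y)(1+Y')=1-XY$, and hence $D(1+Y)=1+X$. So $D>0$ if $1+X$ and $1+Y$ are positive. Conversely, suppose that all $D>0$. Then $1+X_{ab}$ and $1+X_{ba}$ have the same sign at each corner of a plaquette, where we count $0$ as a sign. By (\ref{E3}), this sign is the same at all four corners. It is positive since $(1+X)+(1+Y')=1+D$. Finally, $\kappa_{ab}>0$ by (\ref{E5}). \end{proof}

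Written out, $M=I$ says that
\begin{equation}\label{MI} \sum_{|a|=k}\phi_am_a=2,\quad\quad \phi_am_{a,l}=\pm u_{kl}\quad{\rm for}\ a=\pm\eps_k,\ l\ne k,\end{equation}
for some real functions $u_{kl}$, where $u_{kl}(x)=0$ if $x_k$ is an endpoint of $L_k$. Equation (\ref{E4}) then holds automatically.

\section{Direction coefficients and $q$-deformation along the axes}\label{secphi}

All of our equations are local, so a QRG on a lattice with polygon factors is the same as a periodic QRG on the lattice with these replaced by $\Z$. In this section and in Theorem~\ref{main}, we assume that this replacement has been made.

The values in the next proposition are those found in one dimension in \cite{ArgMa,BSZ}, and the constancy of $\Lambda_k$ along a line is the recursion of those works, see also \cite{Ma:tree}. What is new is that parallel lines are forced to agree. We abbreviate $\phi_\pm=\phi_{\pm\eps_k}$ and $m_\pm=m_{\pm\eps_k}$.

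\begin{proposition}\label{phi} For a principal QRG and each axis $k$, the functions $\phi_\pm,m_\pm$ depend only on $i=x_k$. We have $\phi_\pm=\xi_{i\pm1}/\xi_i$, where
\begin{enumerate}
\item if $L_k=\Z$ then $\xi_i=\gamma_k^i$ for a constant $\gamma_k>0$, and $m_\pm=\gamma_k^{\mp1}$;
\item if $L_k=\N$ then $\xi_i=(i)_q$ for a constant $q\ge1$, with $(i)_1=i$;
\item if $L_k=A_n$ then $n$ is even and $\xi_i=(i)_q$ for $q=e^{\imath\pi\over n+1}$.
\end{enumerate}
In the last two cases,
\[ m_\pm={(i)_q\mp(-1)^i\over (i\pm1)_q}.\]
Conversely, these values solve (\ref{E1}), (\ref{E2}) and the first equation of (\ref{MI}).
\end{proposition}
\begin{proof} Let $\Lambda_k=\sum_{|a|=k}\phi_a$. For $|a|=k$, equations (\ref{MI}) and (\ref{E1}) give $m_a(2-\phi_am_a)=\phi_{-a}$, where the right hand side is read as $0$ at an endpoint. Hence
\[ 2+\Lambda_k=(1+m_a)(2+\phi_a-\phi_am_a).\]
Put $E=\phi_a(1+m_a)$, which equals $1+m_{-a}(x+a)$ by (\ref{E2}). The displayed expression is then $E(2+2\phi_a-E)/\phi_a$ both for $(x,a)$ and for $(x+a,-a)$. So $\Lambda_k$ is constant along its own axis. If instead $|a|\ne k$ then by (\ref{MI}),
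\[ \sum_{|b|=k}\phi_b\kappa_{ab}=\Lambda_k-m_{a,k}\sum_{|b|=k}\phi_bm_{b,|a|}=\Lambda_k.\]
Summing (\ref{cross}) over $|b|=k$ now gives $\Lambda_k(x)=\Lambda_k(x+a)$. Thus $\Lambda_k$ is constant on $L$.

On a line along axis $k$, define $\xi_i>0$ up to scale by $\xi_{i+1}/\xi_i=\phi_+$. Then
\[ \xi_{i+1}+\xi_{i-1}=\Lambda_k\xi_i,\]
where $\xi$ is set to $0$ one step beyond an endpoint. If $L_k$ has an endpoint then $\xi_i$ is proportional to $(i)_q$ with $q+q^{-1}=\Lambda_k$, and positivity gives the stated values of $q$. These are the same for all parallel lines, since $\Lambda_k$ is. At $i=1$ we need $\phi_+m_+=2$, after which (\ref{E2}) and (\ref{E1}) determine the remaining $m_\pm$. The stated formula has this initial value and obeys these recursions, by $(i+1)_q(i-1)_q=(i)_q^2-1$. It also obeys $\phi_+m_++\phi_-m_-=2$ at interior nodes. At the far end of $A_n$ it gives $\phi_-m_-=1+(-1)^n$, so $n$ must be even.

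If $L_k=\Z$ then the positive solutions are $\xi_i=c_+\gamma^i+c_-\gamma^{-i}$ with $\gamma>0$ and $c_\pm\ge0$. If $\gamma\ne1$ and $c_+c_->0$ then $\phi_+\phi_->1$. This is impossible, since $\phi_+\phi_-=(\phi_+m_+)(\phi_-m_-)$ is a product of two numbers with sum 2. So $\phi_+$ is constant along the line and $\phi_\pm m_\pm=1$, which solves (\ref{E1}) and (\ref{E2}).

It remains to compare parallel lines in this last case. Let $b=\eps_k$ and $a\perp b$. As $\kappa_{ab}>0$, dividing (\ref{cross}) by the same equation with $a,b$ exchanged gives
\[ {\phi_a(x+b)\over\phi_a(x)}={\phi_b(x+a)\over\phi_b(x)}=:\rho.\]
The second ratio is unchanged by $x\mapsto x+b$, so $\phi_a(x+jb)=\rho^j\phi_a(x)$ for all $j\in\Z$. Since $\phi_a\le\Lambda_{|a|}$, we must have $\rho=1$. \end{proof}

\section{General solution on the principal branch}\label{secgen}

\subsection{Equations on a coordinate plane} Suppose that the direction coefficients are as in Proposition~\ref{phi}. It remains to find $u_{kl}$ obeying (\ref{E3}), (\ref{E5}) and $1+X_{ab}>0$. Each of these conditions involves a single coordinate plane, meaning a subset of $L$ on which all but two coordinates are fixed. Each unknown $u_{kl}(x)$ likewise belongs to a single plane. So the planes can be solved independently.

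Fix a plane, label its axes $1,2$ and write $(i,j)$ for its vertices. Let $\xi_i,\eta_j$ be the sequences of Proposition~\ref{phi} for the two axes. The metric is then described by one number per edge,
\begin{align*} G_{ij}&=\xi_i\,g_{\eps_1}(i,j)=\xi_{i+1}\,g_{-\eps_1}(i+1,j),&\hat G_{ij}&={G_{ij}\over\xi_i\xi_{i+1}},\\
H_{ij}&=\eta_j\,g_{\eps_2}(i,j)=\eta_{j+1}\,g_{-\eps_2}(i,j+1),&\hat H_{ij}&={H_{ij}\over\eta_j\eta_{j+1}}.\end{align*}
For the connection, we put $U_{ij}=\xi_i\eta_ju_{12}(i,j)$ and $V_{ij}=\xi_i\eta_ju_{21}(i,j)$. Then (\ref{E3}) says that there are numbers $f_i$ and $h_j$ with
\begin{align} H_{i+1,j}-H_{ij}&=f_i=\hat G_{ij}(U_{ij}+U_{i+1,j}),\label{PU}\\
G_{i,j+1}-G_{ij}&=h_j=\hat H_{ij}(V_{ij}+V_{i,j+1}).\label{PV}\end{align}
At the corner of a plaquette spanned by $a=s\eps_1$ and $b=s'\eps_2$, where $s,s'=\pm1$, we have
\[ X:=X_{ab}={sU\hat G\over H},\quad Y:=X_{ba}={s'V\hat H\over G},\]
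with $G,H$ the values on the two edges of the plaquette at that corner. If $X',Y'$ are the same quantities at the opposite corner, then the remaining conditions are that
\begin{equation}\label{PP} (1+X)(1+X')=(1+Y)(1+Y')=1-XY,\quad 1+X>0,\quad 1+Y>0\end{equation}
at every corner. We refer to the vertices with $i+j$ even and with $i+j$ odd as the two {\em parity classes}.

\subsection{Classification} When $H_{ij}=H_j$ does not depend on $i$, we define a coordinate $t_j$, up to an additive constant, by
\[ t_{j+1}-t_j=\hat H_j.\]
In the edge-symmetric case, it is the accumulated square-length along the second axis.

\begin{table}
\begin{tabular}{|c|c|c|c|c|}\hline type & occurs for & $G_{ij}$ & $H_{ij}$ & solutions\\ \hline\hline
P & any plane & $G_i$ & $H_j$ & 1\\ \hline
W1 & $L_2=\Z$ & $\lambda(t_j-r_i)$ & $H_j$ & 2\\ \hline
W2 & $L_2=\Z$ & $\lambda(t_j-r)(t_j-r')$ & $H_j$ & 2, or 1 if $r=r'$\\ \hline
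D & $L_1=L_2=\Z$,\ \ $\gamma_1,\gamma_2\ne1$ & $a_0+a_1\gamma_2^{-2j}$ & $b_0+b_1\gamma_1^{-2i}$ & 2\\ \hline
\end{tabular}
\medskip
\caption{The product, warped and doubly warped planes. All parameters are real, $\lambda,a_1,b_1\ne0$, and $r_i,r,r'$ lie outside the convex hull of the $t_j$. Otherwise they are free, subject to $G$ and $H$ each having a fixed sign.\label{types}}
\end{table}

\begin{theorem}\label{main} A metric on $L$ admits a principal QLC if and only if its direction coefficients are as in Proposition~\ref{phi} and every coordinate plane, for some order of its two axes, is of one of the types in Table~\ref{types}. The principal QLCs are then given by Propositions~\ref{local} and~\ref{phi} and by choosing, independently on each plane, a parity class $\mathcal E$ and the following values.
\begin{itemize}
\item[(P)] $U=V=0$.
\item[(W1)] $U=0$, with $V=\lambda$ on $\mathcal E$ and $V=0$ off it.
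\item[(W2)] $U=0$, with $V=\lambda(t_j-r)$ on $\mathcal E$ and $V=\lambda(t_j-r')$ off it.
\item[(D)] $U=b_1(\gamma_1^{-1}-\gamma_1)/G_{ij}$ and $V=0$ on $\mathcal E$, with $U=0$ and $V=a_1(\gamma_2^{-1}-\gamma_2)/H_{ij}$ off it.
\end{itemize}
\end{theorem}
\begin{proof} We have to solve (\ref{PU})--(\ref{PP}). These are unchanged if we reverse the signs of $U,V$ together with that of either $G$ or $H$. So we may assume that $G,H>0$.

(1) {\em Signs.} By (\ref{PP}), $X'(1+X)=-X(1+Y)$. Since $s$ is reversed at the opposite corner, $U$ has the same sign at opposite corners of a plaquette, again counting $0$ as a sign. The diagonals of the plaquettes connect each parity class. Hence $U$ has a constant sign on each class, and so does $V$. If $L_1$ has an endpoint then $U$ vanishes on a boundary line, which meets both classes, so $U=0$ everywhere. Likewise, $V=0$ if $L_2$ has an endpoint.

(2) {\em The product $UV$ vanishes everywhere.} Suppose not. Then $L_1=L_2=\Z$ by (1). By Lemma~\ref{kappa} and Proposition~\ref{phi}, $\kappa$ has the same value at all four corners of a plaquette. We write $\kappa_{ij}$ for its value on the plaquette with lower left corner $(i,j)$. Now $1-\kappa_{ab}=ss'u_{12}u_{21}/(\phi_a\phi_b)$, so comparing the plaquettes at a vertex gives
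\[ 1-\kappa_{ij}=-\gamma_1^{-2}(1-\kappa_{i-1,j})=-\gamma_2^{-2}(1-\kappa_{i,j-1}).\]
These numbers are nonzero and all $\kappa_{ij}>0$. This forces $\gamma_1=\gamma_2=1$ and
\[ 1-\kappa_{ij}=U_{ij}V_{ij}=(-1)^{i+j}c,\quad 0<|c|<1.\]
It follows from (1) that one of $U,V$ has the same sign on both classes, while the other alternates. After exchanging the axes and reflecting $i\mapsto-i$ if necessary, we may assume that $U>0$ everywhere.

By (\ref{PU}), we have $f_i>0$. Since $H>0$, the sum $\sum_{i'<i}f_{i'}$ converges, and $f_i\to0$ as $i\to-\infty$. At a vertex where $V<0$, the condition $1+Y>0$ for $s=s'=1$ gives $|V_{ij}|H_{ij}<G_{ij}$. Hence
\[ |c|H_{ij}<U_{ij}G_{ij}<f_i.\]
Every second vertex in a row is of this kind and $H_{ij}$ is monotone in $i$, so $H_{ij}\to0$ as $i\to-\infty$. Therefore $H_{ij}=\sum_{i'<i}f_{i'}=:H_i$ is independent of $j$. Now put
\[ p_j=H_0+G_{0j}U_{0j}=H_1-G_{0j}U_{1j},\]
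so that $0<H_0<p_j<H_1$. Equation (\ref{PP}) at the corner $(0,j)$ with $s=s'=1$ reads $p_jp_{j+1}=H_0H_1\kappa_{0j}$. Thus $p_{2j+2}/p_{2j}=(1+c)/(1-c)\ne1$ for all $j\in\Z$, which contradicts the bounds on $p_j$.

(3) {\em Neither $U$ nor $V$ is identically zero.} By (1) and (2), we have $L_1=L_2=\Z$, with $U$ nonzero exactly on one class $\mathcal E$ and $V$ nonzero exactly on the other. For $(i,j)\in\mathcal E$, (\ref{PU}) gives $\hat G_{ij}U_{ij}=f_i$ and $\hat G_{i-1,j}U_{ij}=f_{i-1}$. Hence
\[ {G_{ij}\over G_{i-1,j}}={f_i\,\xi_{i+1}\over f_{i-1}\,\xi_{i-1}}\]
for all $j$ of one parity. By (\ref{PV}), however, $G_{ij}-G_{i-1,j}$ is independent of $j$ while $G_{ij}$ is strictly monotone in $j$. So this difference is zero. It follows that $G_{ij}=G_j$ and that $f_i\xi_i\xi_{i+1}$ is a nonzero constant. Similarly, $H_{ij}=H_i$ and $h_j\eta_j\eta_{j+1}$ is a nonzero constant.

If $\gamma_1=1$ then $H_i$ is a nonconstant affine function on $\Z$ and changes sign, which is excluded. So $\gamma_1\ne1$, and likewise $\gamma_2\ne1$. Summing the $f_i$ and $h_j$ gives type D, and (\ref{PU})--(\ref{PV}) give the stated $U,V$. Conversely, these values solve (\ref{PU})--(\ref{PV}). On a diagonal in $\mathcal E$, they give $Y=Y'=0$, $1+X=H_{i+s}/H_i$ and $1+X'=H_i/H_{i+s}$, so (\ref{PP}) holds. The other diagonal is the same with the axes exchanged.

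(4) {\em One of them, say $U$, is identically zero.} Then (\ref{PU}) says that $H_{ij}=H_j$. If also $V=0$ then we have type P, and all the equations hold. Otherwise $L_2=\Z$, and (\ref{PP}) reduces to $(1+Y)(1+Y')=1$ with positive factors.

Consider the strip between the columns $i$ and $i+1$. Each parity class meets it in a zigzag with one vertex in each row. Suppose that the values $V_j$ along such a zigzag are nonzero. On the plaquette between rows $j$ and $j+1$, we have $Y=V_j\hat H_j/G_{ij}$ and $Y'=-V_{j+1}\hat H_j/G_{i,j+1}$. Our equation is $1/Y+1/Y'=-1$, i.e.
\[ {G_{i,j+1}\over V_{j+1}}-{G_{ij}\over V_j}=\hat H_j.\]
Its general solution is
\[ V_j={G_{ij}\over t_j-r},\quad 1+Y={t_{j+1}-r\over t_j-r}\]
for a constant $r$, which so far may depend on the strip and the class. Positivity says that $r$ is outside the convex hull of the $t_j$.

Given this, (\ref{E3}) on either vertical edge of the plaquette is equivalent to
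\[ G_{i,j+1}=G_{ij}(1+Y_{\rm left})(1+Y_{\rm right}),\]
in terms of the values of $Y$ at its two lower corners. These corners lie on different zigzags. Hence $G_{ij}=\lambda_i\prod(t_j-r)$, with one factor for each class on which $V\ne0$. If there is one such class then $V=\lambda_i$ on it. If there are two then $V=\lambda_i(t_j-r')$ on the class with root $r$, and vice versa.

The only remaining condition is that adjacent strips give the same $V$ on their common column. This column has infinitely many vertices in each class, with distinct $t_j$. So the condition is that $\lambda_i$ is independent of $i$ and, when there are two factors, that $r,r'$ are also. This gives exactly the types W1 and W2 with the stated $V$. \end{proof}

\subsection{Finite lattices and examples} We now allow polygon factors again.

\begin{corollary}\label{finite} Suppose that $|g_{xy}|$ is bounded above and away from zero, as holds for any metric on a finite lattice. Then the metric admits a principal QLC if and only if it is a product with direction coefficients as in Proposition~\ref{phi}, where polygons come under case (1). This QLC is unique. \end{corollary}
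\begin{proof} We pass to the covering lattice. In types W1 and W2, the increments $|t_{j+1}-t_j|=|g_{\eps_2}|\gamma_2^{-j-1}$ are not summable over $\Z$, so $t_j$ is unbounded. Hence $g_{\eps_1}=G_{ij}/\xi_i$ is unbounded in $j$ for fixed $i$. The latter is also true in type D. So every plane has type P, which means that the metric is a product and all $u_{kl}=0$. The resulting connection is periodic along any polygon factor, so it descends to $L$. \end{proof}

\begin{example} Take $L=\Z^4$ with time coordinate $j=x_4$, and any strictly increasing sequence $R_j>0$. Consider the edge-symmetric Lorentzian metric
\[ g_{\eps_1}=g_{\eps_2}=g_{\eps_3}=R_j^2,\quad g_{\eps_4}=-(R_{j+1}-R_j).\]
The spatial planes have type P, and the others have type W2 with $t_j=-R_j$, $\lambda=1$ and $r=r'=0$. So there is a unique principal QLC. Thus a fully discrete FLRW model can have any increasing scale factor, with the lapse then tied to it. \end{example}

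\section{Non-principal connections and the 2-torus}\label{sector}

In this section, $d=2$, the metric is edge-symmetric and we consider all $*$-preserving QLCs, with complex coefficients allowed. We write $G_{ij}=g_{\eps_1}(i,j)$, $H_{ij}=g_{\eps_2}(i,j)$ and
\[ \alpha_\pm=m_{\pm\eps_1,2},\quad \beta_\pm=m_{\pm\eps_2,1}.\]
By Lemma~\ref{kappa}, each plaquette has a single real value $\kappa_{ij}$, labelled as before by its lower left corner.

\begin{theorem}\label{odd} Let $n_1,n_2\ge5$ be odd. An edge-symmetric metric on $\Z_{n_1}\times\Z_{n_2}$ admits a $*$-preserving QLC if and only if it is a product. This QLC is unique, and it is principal. \end{theorem}
\begin{proof} Existence for a product is in Corollary~\ref{finite}. Conversely, take any $*$-preserving QLC. By (\ref{E1}) and (\ref{E2}), $m_a(x+a)m_a(x)=1$. As the sides are odd, $m_a=m_{-a}$ is a constant $\pm1$ along each line in the direction $a$. Let $\mu_j$ be this sign for row $j$ and $\nu_i$ the sign for column $i$. Then (\ref{E4}) with $k=|a|$ gives
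\[ \kappa_{ij}+\kappa_{i,j-1}=4-2\mu_j,\quad \kappa_{ij}+\kappa_{i-1,j}=4-2\nu_i.\]
Adding the four plaquettes at a vertex in two ways, we find $\mu_j=\nu_i$ for all $i,j$. So there is a single sign $\mu$, and going around an odd cycle gives $\kappa=2-\mu$ everywhere. Equation (\ref{E4}) with $a=\pm\eps_1$ and $k=2$ reads
\begin{equation}\label{off} \alpha_\pm=\mu(\alpha_++\alpha_-)+(2\mu-1)\ol{\alpha_\pm}.\end{equation}

Suppose that $\mu=-1$. Then $\ol{\alpha_s}\beta_{s'}=1-\kappa=-2$ for all $s,s'$, so $\alpha_+=\alpha_-\ne0$. By (\ref{off}), this number is purely imaginary. The imaginary part of (\ref{E3}) then says that it changes sign at each step along a row. This is impossible as $n_1$ is odd.

Hence $\mu=\kappa=1$, and (\ref{off}) says that $\alpha_-=-\ol{\alpha_+}$. By (\ref{E5}), $\alpha_+$ vanishes at one corner of a plaquette if and only if it vanishes at the opposite corner. On an odd torus, the diagonals connect all the vertices, so $\alpha_+$ vanishes everywhere or nowhere. Suppose the latter. Then $\kappa=1$ gives $\beta_\pm=0$, and (\ref{E3}) gives $G_{ij}=G_i$. Take a zigzag of diagonals between the rows $0$ and $1$, with vertex $z_i$ in column $i$. Along it, (\ref{E5}) becomes
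\[ {H_{i+1,0}\over\ol{\alpha_+(z_{i+1})}}-{H_{i,0}\over\ol{\alpha_+(z_i)}}=G_i.\]
The zigzag closes after $2n_1$ steps, while the $G_i$ all have the same sign, which is a contradiction. So $\alpha_\pm=0$, and likewise $\beta_\pm=0$. Now (\ref{E3}) says that the metric is a product, and the connection is the one in Corollary~\ref{finite}. \end{proof}

The next two examples show that the theorem does not extend to even sides, and that the principal assumption in Theorem~\ref{main} cannot simply be omitted.

\begin{example} Let $n_1,n_2$ be even. Take $G_{ij}=4,1$ for $j$ even, odd respectively, and $H_{ij}=3,2$ for $i$ even, odd. This is not a product. Set $m_a=m=e^{(-1)^{i+j}\imath\pi/3}$ for all four steps $a$, and $\alpha_\pm=\alpha=XH/G$, $\beta_\pm=\beta=YG/H$, where
\[ (X,Y)=(1,-\tfrac12),\quad(2,-\tfrac14),\quad(-\tfrac14,2),\quad(-\tfrac12,1)\]
for $(i,j)\equiv(0,0),(1,0),(1,1),(0,1)$ mod 2. Then (\ref{E1}) and (\ref{E2}) are clear, and (\ref{E4}) follows from $m+\ol m=m\ol m=1$ and $2\alpha\beta=-1$. Equation (\ref{E3}) holds since $H(1+X)$ is constant along each row and $G(1+Y)$ along each column. Both sides of (\ref{E5}) are $3/2$. So this is a QRG. \end{example}

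\begin{example} On $\Z^2$, take $H_{ij}=1$ and $G_{ij}=|j-r|^2$ for a non-real number $r$. Set $m_a=1$, $\alpha_\pm=0$ and $\beta_-=-\ol{\beta_+}$, with $\beta_+=j-r$ on one parity class and $\beta_+=j-\ol r$ on the other. Equations (\ref{E1})--(\ref{E5}) follow by substitution. This is type W2 continued to a conjugate pair of roots. It is a QRG whose metric admits no principal QLC. \end{example}

\section{Concluding remarks}

We have found that the forced direction coefficients of \cite{ArgMa} persist on a lattice of any dimension, one axis at a time, but that the freedom to choose one square-length per edge does not. On the torus $\Z_{n_1}\times\cdots\times\Z_{n_d}$, the edge-symmetric metrics have $d\,n_1\cdots n_d$ parameters. Those that admit a principal QLC have only $n_1+\cdots+n_d$. A functional integral over principal QRGs on a finite lattice is therefore an integral over $d$ one-dimensional geometries, and has no local degrees of freedom in the bulk. In particular, the fluctuations of the single plaquette model\cite{Ma:sq,BliMa}, in which opposite edges vary independently, cannot be assembled into principal QRGs on a torus. By Theorem~\ref{odd}, on a 2-torus with odd sides they cannot be assembled into edge-symmetric QRGs of any kind.

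A lattice theory of gravity with a general metric will therefore have to change the exterior algebra or weaken the notion of QLC, for instance to the torsion free and cotorsion free connections of \cite{BegMa}. Within the present setting, it remains to classify the non-principal QRGs on even tori, on infinite lattices and for $d\ge3$. Proposition~\ref{local} applies to all of these. It would also be interesting to study field theory on the warped planes, and especially on those of type D, which have no edge-symmetric counterpart.

\end{document}
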